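\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\koniec}{\begin{flushright} $\Box$ \end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral curves of multi--Hamiltonian systems]{Spectral curves of multi--Hamiltonian systems of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n$--component diagonal system of hydrodynamic type with a regular family of $k\geq 4$ local Hamiltonian structures determines an algebraic curve of degree $n$ in $\PP^{k-1}$, whose non--planar components do not depend on the field variables. We find all systems for which this curve is smooth, irreducible and non--planar. Their Hamiltonian structures are the sections of its hyperplane bundle. Curves of every genus occur, and so does every number of structures between $4$ and $n+1$. Among coupled systems with $n\geq 3$, the maximal number $n+1$ is attained only by the dispersionless coupled KdV system and its Combescure transforms. The examples include an explicit elliptic system with exactly $n$ Hamiltonian structures.
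\end{abstract}
\maketitle

\section{Introduction}
A system of hydrodynamic type is Hamiltonian in the sense of Dubrovin and Novikov \cite{DN} when a certain over--determined system for a flat metric can be solved. Usually there is no solution, but the classical integrable examples have several. One would like to know how many there can be, and which systems have them. For two components, Contatto and Dunajski \cite{CD} reduced this question to counting linear first integrals of an affine connection, and so characterised the systems with one, two and three Hamiltonian structures. They also observed that the reduction has no obvious analogue for $n\geq3$ components.

For arbitrary $n$ the bi--Hamiltonian case is described by an integrable system due to Ferapontov \cite{F2} and Mokhov \cite{Mo}, and tri--Hamiltonian structures of Egorov type were studied in \cite{PT, Ro}. Less is known about larger families. The model example is the dispersionless limit of the coupled KdV equations, which has $n+1$ structures \cite{AF, FP}. The closest results to ours are those of Bolsinov, Konyaev and Matveev, who proved a uniqueness theorem for polynomial families of maximal dimension \cite{BKM2} and classified families arising from pencils of Frobenius algebras \cite{BKM3}. In both works the algebraic form of the family is prescribed in advance.

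\vskip5pt
Here we prescribe no such form. We shall show that once there are four structures an algebraic curve appears by itself (Theorem \ref{theo_1}), and that a smooth curve leads to a classification (Theorem \ref{theo_2}). The coupled KdV system is the case of genus zero. To our knowledge the multi--Hamiltonian systems of positive genus are new.

\vskip5pt
We now fix the notation and state the results. All functions are analytic, we work over $\C$, and all statements refer to a neighbourhood $U$ of a generic point. Repeated indices are not summed. Consider the system
\be
\label{system}
\frac{\p X^i}{\p t}=\lambda^i(X)\frac{\p X^i}{\p x},\qquad i=1,\dots,n,\qquad \lambda^i\neq\lambda^j\ \mbox{ for }\ i\neq j,
\ee
and put $\p_i=\p/\p X^i$. We shall use the following results of Tsarev \cite{Ts}. If (\ref{system}) is Hamiltonian, then there are non--zero functions $H_i$ with $\p_j\ln H_i=\p_j\lambda^i/(\lambda^j-\lambda^i)$ for $i\neq j$. We assume from now on that they exist. The rotation coefficients $\beta_{ij}$, defined by
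\be
\label{lame}
\p_iH_j=\beta_{ij}H_i,\qquad i\neq j,
\ee
then satisfy $\p_l\beta_{ij}=\beta_{il}\beta_{lj}$ for distinct $i,j,l$. The Hamiltonian structures of (\ref{system}) correspond to the flat metrics of the form
\[
G_f=\sum_i\frac{H_i^2}{f_i(X^i)}\,(dX^i)^2,\qquad f=(f_1,\dots,f_n).
\]
Flatness is a linear condition on $f$:
\be
\label{flat}
E_{ij}(f)\equiv f_i\p_i\beta_{ij}+\tfrac12f_i'\beta_{ij}+f_j\p_j\beta_{ji}+\tfrac12f_j'\beta_{ji}+\sum_{l\neq i,j}f_l\beta_{li}\beta_{lj}=0,\qquad i\neq j.
\ee
Let $\V$ be the vector space of solutions of (\ref{flat}). Call $f$ {\em non--degenerate} if no $f_i$ vanishes identically. If such a solution exists, then $\dim\V$ is the number of independent Hamiltonian structures. The system is {\em coupled} if all $\beta_{ij}\neq0$, that is, if each $\lambda^i$ depends on all the other variables.

The space $\V$ depends only on the $\beta_{ij}$. The systems with given rotation coefficients are $\lambda^i=\widetilde H_i/H_i$, where $H$ and $\widetilde H$ solve (\ref{lame}), and they are called Combescure transforms of each other. A {\em change of gauge} consists of reparametrising each $X^i$, and multiplying each $H_i$ by a function of $X^i$ and $f_i$ by its square.

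Let $V\subset\V$ be a subspace of finite dimension $k$. The functional $f\mapsto f_i(X^i)$ is an element $p_i=p_i(X^i)$ of $V^*$, and traces an {\em arc} in $\PP(V^*)=\PP^{k-1}$. For $f,g\in V$ define an $n\times n$ matrix $M(f,g)$ by
\be
\label{matrix}
M_{ii}=\tfrac12(g_if_i'-f_ig_i'),\qquad M_{ij}=(g_if_j-f_ig_j)\beta_{ji}\quad (i\neq j),
\ee
and set $\Delta(f,g)=\det M(f,g)$. This matrix encodes the difference of the Levi--Civita connections of $G_f$ and $G_g$. We call $V$ {\em regular} if $\Delta$ is not identically zero. This extends Dubrovin's regularity condition for a flat pencil \cite{Du}.

Recall \cite{GKZ} that the Chow form of an irreducible curve $\Gamma\subset\PP(V^*)$ is the irreducible polynomial $R_\Gamma(f,g)$ which vanishes exactly when $f$ and $g$ have a common zero on $\Gamma$. Its degree in each argument is $\deg\Gamma$. The Chow form of a curve with several components, counted with multiplicities, is the corresponding product. A curve is {\em planar} if it lies in a projective plane.

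\begin{theo}
\label{theo_1}
Let $V\subset\V$ be regular and of dimension $k\geq4$.
\begin{enumerate}
\item[(i)] At each $X\in U$ the polynomial $\Delta$ is the Chow form of an algebraic curve $C_X\subset\PP^{k-1}$ of degree $n$ which passes through $p_1,\dots,p_n$.
\item[(ii)] Every non--planar component of $C_X$ is independent of $X$.
\item[(iii)] If the system is coupled, all non--zero elements of $V$ are non--degenerate, and $C_X$ contains no multiple line, then the whole of $C_X$ is independent of $X$. In particular all the arcs are algebraic.
\end{enumerate}
\end{theo}

We call $C_X$ the {\em spectral curve} of $V$. The theorem will be proved by showing (Proposition \ref{prop_comm}) that the flatness equations make certain symmetric matrices commute, and that these matrices change by terms of rank one. The next result reconstructs the system from its curve. The spectral data which it refers to are defined in \S\ref{sec_curves}.

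\begin{theo}
\label{theo_2}
Let $C$ be a compact connected Riemann surface of genus $\gamma$, and let $L$ be a line bundle of degree $d>0$ on $C$ without base points.
\begin{enumerate}
\item[(i)] Any admissible spectral data of rank $m$ on $(C,L)$ define the rotation coefficients of a system with $n=md$ components such that $H^0(C,L)\subset\V$.
\item[(ii)] Conversely, let $V$ be regular, with $k\geq4$ and $C_X=mC$, where $C$ is smooth, irreducible and non--planar. If $m>1$, assume also that no arc is constant and that $M(f,g)^{-1}M(h,g)$ is diagonalisable for generic $f,g,h\in V$. Then the rotation coefficients arise as in (i), with $L=\mathcal O_C(1)$ and $V\subset H^0(C,L)\subset\V$.
\item[(iii)] If $L$ is very ample, $d\geq\gamma+2$ and $\dim H^0(C,L)\geq4$, then there is a coupled system with $n=d$ components, spectral curve $C$, and $\V=H^0(C,L)$. In particular, for all $4\leq k\leq n+1$ there is a coupled $n$--component system with exactly $k$ Hamiltonian structures.
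\end{enumerate}
\end{theo}

Thus the Hamiltonian structures are counted by the Riemann--Roch theorem: if $m=1$ and $L$ is non--special there are $n+1-\gamma$ of them. In the extremal case no assumption of regularity or smoothness is needed\footnote{The inequality $\dim\V\leq n+1$ is elementary and we do not claim it as new. For $n=2$ see \cite{F1, CD}, and for other criteria for the existence of a Hamiltonian structure see \cite{BR}. The content of Theorem \ref{theo_3} is the case of equality.}.

\begin{theo}
\label{theo_3}
A coupled system has at most $n+1$ Hamiltonian structures. If $n\geq3$, then it has $n+1$ if and only if, after a change of gauge, it is a Combescure transform of the dispersionless coupled KdV system
\be
\label{ckdv}
\lambda^i=X^i+\frac12\sum_lX^l .
\ee
\end{theo}

We do not classify non--regular families, systems with singular spectral curves, or the case $k=3$. The examples in \S\ref{sec_ex} show that the bounds $k\geq4$ in Theorem \ref{theo_1} and $n\geq3$ in Theorem \ref{theo_3} cannot be lowered.

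\subsubsection*{Related methods}
Determinantal representations of curves by matrices of the type $M(f,g)$ go back to Liv\v sic's theory of commuting operators \cite{LKMV}. Their relation to commuting matrices, which underlies Theorem \ref{theo_1}(i), was studied by Shamovich and Vinnikov \cite{SV}. The proof of Theorem \ref{theo_2}(i) adapts the method of Baker--Akhiezer functions, as used by Krichever \cite{Kr} for a single flat diagonal metric and by Krichever and Novikov \cite{KN} for bundles of higher rank. Moving branch points take the place of essential singularities.

\section{The spectral curve}
\label{sec_spec}
We begin with the $n$--component version of the prolongation in \cite{CD}.

\begin{prop}
\label{prop_prol}
For a coupled system there is a connection $D$ on a vector bundle of rank $n+1$ over $U$ such that $f\mapsto(f_1,\dots,f_n,f_1')$ identifies $\V$ with the space of parallel sections annihilated by $(n-1)(n-2)/2$ linear forms. In particular $\dim\V\leq n+1$.
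\end{prop}
\noindent{\bf Proof.}
Put $\mu=f_1'$. As $\beta_{j1}\neq0$, the equation $E_{1j}=0$ expresses $f_j'$ linearly in terms of $(f_1,\dots,f_n,\mu)$. As $\beta_{12}\neq0$, the equation $\p_1E_{12}=0$ does the same for $\mu'$. Together with $\p_jf_i=0$ for $j\neq i$ and $\p_j\mu=0$ for $j\neq1$, these relations define $D$. The remaining equations $E_{ij}=0$, with $1<i<j$, become linear forms on the fibre.
\koniec

Until further notice we do not assume that the system is coupled. Consider the linear problem
\be
\label{linear}
\p_j\psi_i=\beta_{ij}\psi_j,\qquad i\neq j,
\ee
and for $f\in\V$ define
\[
(J_f\psi)_i=f_i\p_i\psi_i+\tfrac12f_i'\psi_i+\sum_{l\neq i}f_l\beta_{li}\psi_l .
\]
If $\psi$ solves (\ref{linear}), then differentiation gives, for $i\neq j$,
\be
\label{adjoint}
\p_j(J_f\psi)_i=\beta_{ji}(J_f\psi)_j+E_{ij}(f)\psi_j=\beta_{ji}(J_f\psi)_j .
\ee
Regarding $f$ and $g$ as diagonal matrices we also have
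\be
\label{MJ}
M(f,g)\psi=gJ_f\psi-fJ_g\psi,\qquad fM(g,h)+gM(h,f)+hM(f,g)=0 .
\ee
Let all $g_i\neq0$, and let $\Lambda_g$ be the space of solutions of (\ref{linear}) with $J_g\psi=0$. These equations say that the one--form $\sum\psi_iH_idX^i$ is parallel for the flat metric $G_g$. Hence $\dim\Lambda_g=n$, and $\sum g_i\psi_i\phi_i$ is a constant non--degenerate bilinear form on $\Lambda_g$. Let $\Psi$ be the matrix whose columns are an orthonormal basis of $\Lambda_g$, and let $e_1,\dots,e_n$ be the standard basis of $\C^n$.

\begin{prop}
\label{prop_comm}
Fix $f,g\in V$ with all $g_i\neq0$ and $\Delta(f,g)\neq0$. The matrices
\[
A_h=\Psi^{-1}M(f,g)^{-1}M(h,g)\Psi,\qquad h\in V,
\]
are symmetric and commute with each other. For each $j$ there is a functional $c\in V^*$, depending on $X$, such that
\be
\label{rank_one}
\p_jA_h=c(h)\,\xi\xi^T,\qquad\mbox{where}\quad \xi=g_j\Psi^{-1}M(f,g)^{-1}e_j .
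\ee
If $c\neq0$, then $\xi$ is an eigenvector of $A_h$ for every $h\in\ker c$.
\end{prop}
\noindent{\bf Proof.}
Put $N_h=g^{-1}M(h,g)\Psi$. Then $A_h=N_f^{-1}N_h$ and $\xi=N_f^{-1}e_j$. By (\ref{MJ}) the columns of $N_h$ are $J_h\psi$, where $\psi$ runs through the chosen basis of $\Lambda_g$.

We claim that $N_aN_b^T$ is symmetric for all $a,b\in V$. A rescaling of the $H_i$ multiplies all $N_h$ on the left by the same diagonal matrix, so we may assume that all $g_i=1$. Then $\Psi$ is orthogonal and, for $i\neq j$,
\[
(N_aN_b^T)_{ij}=\tfrac12a_i'(b_i-b_j)\beta_{ij}+\tfrac12b_j'(a_j-a_i)\beta_{ji}+\sum_{l\neq i,j}(a_l-a_i)(b_l-b_j)\beta_{li}\beta_{lj}.
\]
Fix a point, and define $u\in V$ by
\[
u=(b_i-b_j)\,a-(a_i-a_j)\,b+(a_ib_j-a_jb_i)\,g,
\]
with the three coefficients frozen at that point. There $u_i=u_j=0$, and
\[
(N_aN_b^T-N_bN_a^T)_{ij}=\tfrac12u_i'\beta_{ij}+\tfrac12u_j'\beta_{ji}+\sum_{l\neq i,j}u_l\beta_{li}\beta_{lj}=E_{ij}(u)=0 .
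\]
This proves the claim. It follows that $A_aA_b^T$ is symmetric. Taking $b=f$ shows that $A_a$ is symmetric, and then $A_aA_b=A_bA_a$.

By (\ref{adjoint}), for $i\neq j$ the $i$th row of $\p_jN_h$ is $\beta_{ji}$ times the $j$th row of $N_h$. Since $N_h=N_fA_h$, only the $j$th row of
\[
N_f\,\p_jA_h=\p_jN_h-(\p_jN_f)A_h
\]
can be non--zero. So the image of the symmetric matrix $\p_jA_h$ lies in $\C\xi$, which is (\ref{rank_one}). Finally take $a,h$ with $c(a)\neq0$ and $c(h)=0$. Differentiating $[A_a,A_h]=0$ gives $[\xi\xi^T,A_h]=0$, so $A_h\xi\in\C\xi$.
\koniec

The joint eigenvalues of the $A_h$ are linear functionals $P\in V^*$. Write $h(P)$ for the value of $P$ on $h$, and $P^\perp\subset V$ for the kernel of $P$. Since $A_f=1$ and $A_g=0$, we have $f(P)=1$ and $g(P)=0$. Let $\pi_P$ be the projector onto the generalised eigenspace of $P$, and let $m_P$ be its rank. Then
\be
\label{product}
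\Delta(h,g)=\Delta(f,g)\prod_Ph(P)^{m_P}.
\ee

\noindent{\bf Proof of Theorem \ref{theo_1}.}
(i) Fix $X$. Regularity implies $p_i\neq0$, so Proposition \ref{prop_comm} applies to generic $f$ and $g$. Let $S\subset\PP(V^*)$ be the closed algebraic set of points $P$ for which there is a vector $\psi\neq0$ with
\be
\label{kernel}
M(a,b)\psi=0\qquad\mbox{for all}\quad a,b\in P^\perp .
\ee
The points of $S$ on the hyperplane $\{g=0\}$ are joint eigenvalues. Conversely a joint eigenvector gives a solution of (\ref{kernel}) with $b=g$, and hence with any $b$, by the second identity in (\ref{MJ}). So a generic hyperplane meets $S$ in a finite non--empty set, and $\dim S=1$. By (\ref{product}), for generic $g$ the equation $\Delta(h,g)=0$ holds exactly when $h$ and $g$ have a common zero on $S$.

The polynomial $\Delta$ is invariant under $SL(2,\C)$ acting on the pair $(h,g)$. So is each of its irreducible factors, and none of them depends on $g$ alone. Therefore the factors are the Chow forms of the one--dimensional components of $S$. They define a curve $C_X$, which has degree $n$ because $\Delta$ has degree $n$ in $h$. If $h,g\in p_i^\perp$, then the $i$th row of $M(h,g)$ vanishes. So every subspace of codimension two through $p_i$ meets $C_X$, and this forces $p_i\in C_X$.

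\vskip3pt
(ii) Near a generic point the components of $C_X$ depend holomorphically on $X$ and have constant multiplicities. Fix $j$. If $c$ in (\ref{rank_one}) vanishes identically, then $C_X$ is independent of $X^j$. So suppose that $c\neq0$ for generic $(X,f,g)$.

Let $\Gamma$ be the union of those components of $C_X$ whose Chow forms divide the denominator of the rational vector function $(h,g)\mapsto M(h,g)^{-1}e_j$. For fixed $g$ this function equals
\[
g_j^{-1}\Psi A_h^{-1}\xi=g_j^{-1}\Psi\sum_PA_h^{-1}\pi_P\xi .
\]
The term indexed by $P$ is homogeneous of degree $-1$ in $h$ and is regular where $h(P)\neq0$. So it has a pole along $h(P)=0$ exactly when $\pi_P\xi\neq0$. For each component of $C_X$, the variety of pairs $(P,g)$ with $P$ on that component and $g(P)=0$ is irreducible. Hence, for generic $g$,
\be
\label{support}
\pi_P\xi\neq0\quad\Longleftrightarrow\quad P\in\Gamma .
\ee
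By Proposition \ref{prop_comm}, all $P$ with $\pi_P\xi\neq0$ take the same value on each $h\in\ker c$. They therefore lie on an affine line with direction $c$. So a generic hyperplane section of $\Gamma$ is collinear. A generic hyperplane section of an irreducible curve spans a hyperplane in the linear span of that curve, and we conclude that every component of $\Gamma$ is planar.

Differentiating $m_Ph(P)=\mbox{tr}\,(A_h\pi_P)$, and using $\pi_P(\p_j\pi_P)\pi_P=0$, gives
\be
\label{velocity}
m_P\,\p_jP=(\xi^T\pi_P\xi)\,c .
\ee
By (\ref{support}) the right--hand side vanishes at the points of any non--planar component. The generic hyperplane sections of such a component are thus independent of $X^j$, and so is the component itself. This proves (ii).

We record one consequence. Since $\xi\neq0$, the curve $\Gamma$ is not empty. So if $C_X$ has no planar component, then $c=0$ for every $j$, and {\em all the matrices $A_h$ are constant}.

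\vskip3pt
(iii) The non--degeneracy assumption says that every arc spans $\PP^{k-1}$, so no arc is planar. Suppose that $c\neq0$ for some $j$, and keep the other coordinates fixed. We first note that $p_j\in\Gamma$. Otherwise we could choose $h,g\in p_j^\perp$ with no common zero on $\Gamma$. The function $y=M(h,g)^{-1}e_j$ would be regular there and would satisfy $M(h,g)y=e_j$, although the $j$th row of $M(h,g)$ is zero.

Assume that $\Gamma$ is not a line. A generic hyperplane then meets it in at least two points. These lie on a line with direction $c$, and by (\ref{velocity}) they move along that line. So the line is independent of $X^j$. Consider a component of $\Gamma$ which contains $p_j$. If it is independent of $X^j$, then it is a planar curve containing the $j$th arc. If it is not, then it sweeps out a piece of a surface whose generic hyperplane sections are straight lines, and such a surface is a plane. In both cases the $j$th arc is planar, which is impossible.

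So $\Gamma$ is a line, and by assumption it has multiplicity one. It meets $\{g=0\}$ in a single point $P$, and $\xi$ spans the image of $\pi_P$. For an eigenvalue $Q\neq P$ and a generic $h$ we have
\[
\p_j\pi_Q=\frac{c(h)}{2\pi\sqrt{-1}}\oint(\tau-A_h)^{-1}\xi\,\xi^T(\tau-A_h)^{-1}d\tau=0,
\]
where the contour is a small circle around $h(Q)$, inside which the integrand is holomorphic. Hence $\p_j\pi_P=0$ and $\p_j\xi\in\C\xi$. Now differentiate $N_f\xi=e_j$. For $i\neq j$, the $i$th component of $(\p_jN_f)\xi$ is $\beta_{ji}$ and that of $N_f\p_j\xi$ is zero. So $\beta_{ji}=0$, and the system is not coupled. This contradiction shows that $c=0$ for every $j$.
\koniec

\noindent{\bf Remarks}
\begin{itemize}
\item Proposition \ref{prop_prol} gives a finite test for any coupled system. Take the linear forms in that Proposition, the rows of the curvature of $D$, and their covariant derivatives of order at most $n$, by which stage their span has stopped growing. By the Frobenius theorem, $\dim\V$ is $n+1$ minus the generic rank of this collection.
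\item Part (i) of Theorem \ref{theo_1} also holds for $k=3$. Part (ii) then says nothing, as every curve is planar.
\end{itemize}

\section{Systems associated with algebraic curves}
\label{sec_curves}
Let $C$ and $L$ be as in Theorem \ref{theo_2}, let $K$ be the canonical bundle of $C$, and put $n=md$. Choose $n$ disjoint discs $B_j\subset C$, each with a coordinate $z$ and a trivialisation of $L$. A section $f$ of $L$ is represented on $B_j$ by a function $f_j(z)$. Choose smaller concentric discs $B_j'$, and set
\[
C^\circ=C\setminus\bigcup_j\overline{B_j'},\qquad U=B_1'\times\dots\times B_n' .
\]
We take the discs so small that some section of $L$ has only simple zeros, all of them in $C^\circ$. {\em Spectral data of rank $m$} consist of these choices together with
\begin{itemize}
\item a holomorphic vector bundle $W\to C^\circ$ of rank $m$, with a non--degenerate symmetric form $\langle\,,\rangle$ taking values in $K\otimes L$;
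\item a holomorphic frame $w^j_1,\dots,w^j_m$ of $W$ on each annulus $B_j\cap C^\circ$, with $\langle w^j_a,w^j_b\rangle=\delta_{ab}\,dz$. The vector $w_1^j$ changes sign around the annulus, and the others are single--valued.
\end{itemize}
A {\em Baker section} at $X\in U$ is a holomorphic section $\psi$ of $W$ which on each annulus has the form
\be
\label{baker}
\psi=(z-X^j)^{-1/2}u^j_1w^j_1+\sum_{a\geq2}u^j_aw^j_a,
\ee
where the functions $u^j_a$ are holomorphic on $B_j$. The product $(z-X^j)^{-1/2}w_1^j$ is single--valued, and we fix its sign. The {\em leading coefficients} of $\psi$ are the $n$ numbers $u^j_1(X^j)$. The data are {\em admissible} at $X$ if the only Baker section with all leading coefficients zero is $\psi=0$. This is an open condition on $X$, and we work near a point where it holds.

\vskip5pt
\noindent{\bf Proof of Theorem \ref{theo_2}.}
(i) Extend $W$ over the discs in two ways: to $\mathcal E_X$ using the frames $(z-X^j)^{-1/2}w_1^j,w^j_2,\dots,w^j_m$, and to $\mathcal F_X$ using $(z-X^j)^{1/2}w_1^j,w^j_2,\dots,w^j_m$. The Baker sections are the sections of $\mathcal E_X$, and those with zero leading coefficients are the sections of $\mathcal F_X$. The form $\langle\,,\rangle$ is a perfect pairing $\mathcal E_X\otimes\mathcal F_X\to K\otimes L$. Hence
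\[
\deg\mathcal E_X+\deg\mathcal F_X=m(2\gamma-2+d),\qquad \deg\mathcal E_X-\deg\mathcal F_X=n=md,
\]
so that $\deg\mathcal F_X=m(\gamma-1)$. By admissibility and the Riemann--Roch theorem, $H^0(\mathcal F_X)=H^1(\mathcal F_X)=0$. Therefore there are unique Baker sections $\psi_1,\dots,\psi_n$ such that the $j$th leading coefficient of $\psi_i$ is $\delta_{ij}$. They depend holomorphically on $X$ by Grauert's theorem.

Let $i\neq j$. The function $u_1^j$ of $\psi_i$ vanishes at $z=X^j$, so $\p_j\psi_i$ is again a Baker section. All its leading coefficients except the $j$th are zero. Thus
\be
\label{beta}
\p_j\psi_i=\beta_{ij}\psi_j,\qquad\mbox{where}\quad\beta_{ij}=-\tfrac12\,\p_zu^j_1\big|_{z=X^j}.
\ee
The $\psi_i$ are linearly independent, so cross--differentiation gives $\p_l\beta_{ij}=\beta_{il}\beta_{lj}$. By a classical theorem of Darboux (see \cite{Ts}), the equations (\ref{lame}) then have solutions with arbitrary values at a point. Two generic solutions give a system (\ref{system}) with these rotation coefficients.

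Let $f\in H^0(C,L)$ have only simple zeros $Q$, all in $C^\circ$. The one--form $\langle\psi_i,\psi_j\rangle/f$ extends meromorphically to $C$. It has no pole in the discs if $i\neq j$. If $i=j$ it has one, at $z=X^i$, with residue $1/f_i(X^i)$. The residue theorem gives
\be
\label{residue}
-\sum_Q\frac{\langle\psi_i,\psi_j\rangle(Q)}{df(Q)}=\frac{\delta_{ij}}{f_i(X^i)} .
\ee
In each fibre $W_Q$ choose a basis which is orthonormal for $-\langle\,,\rangle/df(Q)$. Let $\psi_i^\alpha$, $\alpha=1,\dots,md$, be the components of all the vectors $\psi_i(Q)$ in these bases. By (\ref{lame}) and (\ref{beta}) the one--forms $\theta^\alpha=\sum_i\psi_i^\alpha H_idX^i$ are closed, and (\ref{residue}) says that $G_f=\sum_\alpha(\theta^\alpha)^2$. There are exactly $n$ of these forms, so $G_f$ is flat. The sections $f$ of this kind form a non--empty open set and (\ref{flat}) is linear. Hence $H^0(C,L)\subset\V$.

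\vskip3pt
(ii) By Theorem \ref{theo_1} and its proof, $C$ and the matrices $A_h$ are independent of $X$. Moreover $M(f,g)$ is invertible whenever $f$ and $g$ have no common zero on $C$.

If $m=1$, then the additional assumptions hold automatically. The matrices $A_h$ have simple joint spectrum for generic $g$, so they are diagonalisable. If the $j$th arc were constant, then $M_{jj}$ would vanish, and for $g\in p_j^\perp$ both the $j$th row and the $j$th column of $M(h,g)$ would be divisible by $h_j$. Then $h_j^2$ would divide $\Delta(h,g)$, which is false when $\{g=0\}$ is transverse to $C$ at $p_j$.

Near a generic point the arcs are therefore disjoint discs $B_j\subset C$. We use $z=X^j$ as the coordinate on $B_j$, and trivialise $L=\mathcal O_C(1)$ so that $f\in V$ is represented by $f_j$. This embeds $V$ in $H^0(C,L)$. By compactness of $C$ we may take the discs so small that for every $P\in C$ some $g\in V$ has a simple zero at $P$ and no other zero in the discs. We shall construct the spectral data in three steps.

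{\em The bundle.} For $P\in C^\circ$ let $\mathcal K_P$ be the space of solutions of (\ref{linear}) on $U$ such that $J_h\psi=0$ for all $h\in P^\perp$. With $g$ as above, this is the joint eigenspace of $P$ in $\Lambda_g$. As $P$ is a simple zero of $g$, the projector $\pi_P$ has rank $m$ and is holomorphic in $(P,g)$. The identity $(A_h-h(P))\pi_P=0$ holds generically, and so it holds everywhere. Thus $\mathcal K_P$ is the image of $\pi_P$, and $\mathcal K$ is a holomorphic bundle of rank $m$ on $C^\circ$. Since the $A_h$ are symmetric, the form
\be
\label{form}
(\psi,\phi)=-\frac{1}{dg(P)}\sum_ig_i\psi_i\phi_i
\ee
is non--degenerate on $\mathcal K_P$.

This form does not depend on $g$. Indeed, let $P$ be generic and let $Q\neq P$ be close to it. Different eigenspaces are orthogonal, so $\sum g_i\psi_i\phi_i=0$ whenever $\psi\in\mathcal K_P$, $\phi\in\mathcal K_Q$ and $g(P)=g(Q)=0$. Letting $Q\to P$, we see that for $\psi,\phi\in\mathcal K_P$ the functional $g\mapsto\sum g_i\psi_i\phi_i$ on $P^\perp$ vanishes when $dg(P)=0$. So it is a multiple of $dg(P)$, and by continuity this holds for all $P$. Hence (\ref{form}) takes values in $(K\otimes L)^{-1}$. Let $W=\mathcal K^*$, with the dual form $\langle\,,\rangle$.

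{\em The frames.} For $z\in B_j$ choose $g\in V$, depending holomorphically on $z$, with a simple zero at $z$ and no other zero in the discs. Consider the equations defining $\Lambda_g$ on $B_1\times\dots\times B_n$. They are holomorphic except for
\[
\p_j\psi_j=-\frac1{g_j}\Big(\tfrac12g_j'\psi_j+\sum_{l\neq j}g_l\beta_{lj}\psi_l\Big),
\]
which has a simple pole along $X^j=z$. The residue matrix has rank one, and $e_j$ is its eigenvector with eigenvalue $-\frac12$. No two eigenvalues differ by a non--zero integer. By the method of Frobenius there is a fundamental matrix
\[
\Phi(X,z)\,\mbox{diag}\big((z-X^j)^{-1/2},1,\dots,1\big),
\]
where $\Phi$ is holomorphic and invertible. On $X^j=z$ the first column of $\Phi$ is a multiple of $e_j$. The factor does not depend on the other variables, because $\p_i\psi_j=\beta_{ji}\psi_i$, and we normalise it to be $1$. Let $\phi$ be the corresponding branched solution. Letting $X^j\to z$ in (\ref{form}) gives $(\phi,\phi)=1$. The form is constant, and so invariant under the monodromy around $X^j=z$. Hence $\phi$ is orthogonal to the holomorphic solutions.

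The operators $A_h$ are also constant, so they commute with the monodromy. In the above basis they are therefore block diagonal and equal to $\Phi^{-1}M(f,g)^{-1}M(h,g)\Phi$, which is holomorphic in $z$. On $X^j=z$ we have $M(h,g)e_j=0$ for all $h$ vanishing at $z$. Thus $\phi$ is a joint eigenvector whose eigenvalue is the point $z\in C$. The rest of this eigenspace is a non--degenerate space of $m-1$ holomorphic solutions, which depends holomorphically on $z\in B_j$. Choose a holomorphic orthonormal frame in it. Together with $\phi$ this gives an orthonormal frame of $\mathcal K$ on the annulus $B_j\cap C^\circ$. Let $w^j_1,\dots,w^j_m$ be the dual frame of $W$.

{\em The Baker sections.} For $X\in U$, the functional which assigns to a solution its $i$th component at $X$ is a section $\psi_i$ of $W$. By the previous step it has the form (\ref{baker}), with leading coefficients $\delta_{ij}$. By the definition of $\mathcal K$, these sections satisfy $\p_j\psi_i=\beta_{ij}\psi_j$ with the original rotation coefficients.

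It remains to check admissibility. Let $\chi$ be a Baker section with zero leading coefficients, and let $g\in V$ have only simple zeros $Q$, all in $C^\circ$. The one--forms $\langle\chi,\psi_i\rangle/g$ have no poles in the discs, so
\[
\sum_Q\frac{\langle\chi,\psi_i\rangle(Q)}{dg(Q)}=0,\qquad i=1,\dots,n.
\]
The $\psi_i$ form a basis of $\Lambda_g^*=\bigoplus_QW_Q$. Hence $\chi$ vanishes at every $Q$, and by varying $g$ we find $\chi=0$.

\vskip3pt
(iii) Put $V=H^0(C,L)$, and choose $g\in V$ with simple zeros. Centre the discs at these zeros, and let $X_0$ be the corresponding point of $U$. Every compact Riemann surface carries a line bundle $\Theta$ with $\Theta^2=K$ and $H^0(\Theta)=0$, because its theta constants do not all vanish \cite{Mu}. Take $W=\Theta|_{C^\circ}$ with $\langle a,b\rangle=g\,ab$, and $w^j_1=g_j^{-1/2}\sqrt{dz}$. Then $\mathcal F_{X_0}=\Theta$, so these data of rank one are admissible near $X_0$.

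Let $P_l\in B_l$ be the point $z=X^l$. If $\beta_{ij}=0$, then by (\ref{beta}) $\psi_i$ is a non--zero section of $\mathcal F_X(P_i-P_j)$. This bundle has degree $\gamma-1$, and $\mathcal F_X^2=K\otimes L(-\sum P_l)$. As the $n-2\geq\gamma$ points other than $P_i,P_j$ vary, it fills an open subset of $\mbox{Pic}^{\gamma-1}(C)$, where a generic bundle has no sections. So the system is coupled at a generic point.

At $X_0$ the matrix $M(f,g)$ is diagonal with entries $-\frac12f_ig_i'$, so $V$ is regular. If $Q$ is a zero of $f$ as in (i), then the corresponding form $\theta^\alpha$ is parallel for $G_f$, so $J_f\psi(Q)=0$. By linearity this holds for all $f\in Q^\perp$, and by (\ref{MJ}) the vector $\psi(Q)$ solves (\ref{kernel}). Such points $Q$ fill an open subset of $C$, so $C\subset C_X$. Both curves have degree $n$, and therefore $C_X=C$.

Suppose that $h\in\V\setminus V$. The space $V'=V+\C h$ is regular, and the Chow form of its spectral curve $C'$ restricts on $V\times V$ to that of $C$. So $C'$ avoids the centre of the projection to $\PP(V^*)$, and its image as a cycle is $C$. Thus $C'$ is irreducible and $C'\to C$ is finite and birational. As $C$ is smooth this map is an isomorphism, and it identifies $\mathcal O_{C'}(1)$ with $L$. The curve $C'$ is non--planar, so by Theorem \ref{theo_1} it is independent of $X$ and contains the arcs. Hence $h$ is given by a section of $L$, which is a contradiction. Therefore $\V=H^0(C,L)$.

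Finally let $4\leq k\leq n+1$ and $\gamma=n+1-k$. Then $n\geq\gamma+3$, so any curve of genus $\gamma$ has a non--special very ample line bundle of degree $n$. This is clear for $\gamma\leq1$, and is Halphen's theorem \cite[IV.6.1]{Ha} otherwise. Such a bundle has exactly $k$ independent sections.
\koniec

\noindent{\bf Proof of Theorem \ref{theo_3}.}
The bound is Proposition \ref{prop_prol}. Let $V=\V$ have dimension $n+1\geq4$, and fix $X$. By the same Proposition, applied with any index $i$ in place of $1$, the functionals $p_1,\dots,p_n,p_i'$ form a basis of $V^*$. So there is $g\in V$ with $g_i=0$ and $g_i'\neq0$ at $X$ for all $i$. Then
\[
M(h,g)=-\tfrac12\,\mbox{diag}(h_1g_1',\dots,h_ng_n').
\]
Hence $V$ is regular, and the hyperplane $\{g=0\}$ meets $C_X$ exactly in the $n$ points $p_i$, each with multiplicity one.

We claim that $C_X$ is irreducible. Let $\Gamma$ be the component through $p_1$, let $Z\subset V^*$ be its linear span, and let $I$ be the set of indices $i$ with $p_i\in\Gamma$. Then $\deg\Gamma=|I|$, so $\dim Z\leq|I|+1$. It follows that $Z\cap\{g=0\}$ is spanned by the $p_i$ with $i\in I$.

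For each $P\in\Gamma$ there is a solution $\psi\neq0$ of (\ref{kernel}). At $P=p_1$ the diagonal form of $M(h,g)$ shows that $\psi\in\C e_1$. So for $P$ near $p_1$ we may normalise $\psi_1=1$, and then $\psi\to e_1$ as $P\to p_1$. For $P\neq p_i$ the $i$th row of (\ref{kernel}) says that
\[
v_i\equiv\tfrac12\psi_ip_i'+\sum_{l\neq i}\beta_{li}\psi_lp_l\in\mbox{span}\,(P,p_i).
\]
Let $P\neq p_1$ be close to $p_1$. Then $v_1\in Z$, and in the limit $p_1'\in Z$. Hence $\sum_{l\neq1}\beta_{l1}\psi_lp_l$ lies in $Z\cap\{g=0\}$, which gives $\psi_l=0$ for $l\notin I$. Now suppose that $i\notin I$. Then $v_i=\sum_{l\in I}\beta_{li}\psi_lp_l$ is annihilated by $g$, while $g(P)\neq0$. So $v_i\in\C p_i$, and $\beta_{1i}=0$. This is impossible in a coupled system. Thus $I$ contains all the indices, $C_X=\Gamma$, and $Z=V^*$.

An irreducible curve of degree $n$ which spans $\PP^n$ is a rational normal curve. It is smooth, and it is non--planar because $n\geq3$. So Theorem \ref{theo_2}(ii) applies with $C=\PP^1$, $L=\mathcal O(n)$ and $m=1$. Choose the gauge in which each $X^i$ is the affine coordinate $z$ on $\PP^1$, and $V$ is the space of polynomials of degree at most $n$. The meromorphic section $\langle\psi_i,\psi_i\rangle$ of $K\otimes L=\mathcal O(n-2)$ has a single simple pole at $X^i$ with residue $1$, and vanishes at the other points $X^l$. This determines it. In a local unit frame of $W$ we find
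\be
\label{rational}
\psi_i=\frac{\prod_l(z-X^l)^{1/2}}{\rho_i\,(z-X^i)},\qquad
\beta_{ij}=\frac{\rho_j}{2\rho_i\,(X^i-X^j)},\qquad
\rho_i^2=\prod_{l\neq i}(X^i-X^l).
\ee
These are the rotation coefficients of (\ref{ckdv}), for which one can take $H_i=\rho_i$. Conversely, the functions $\psi_i$ in (\ref{rational}) satisfy (\ref{linear}), and they satisfy (\ref{residue}) for a generic polynomial $f$ of degree $n$. So these rotation coefficients admit $n+1$ Hamiltonian structures.
\koniec

\noindent{\bf Remarks}
\begin{itemize}
\item The proof gives flat coordinates for all the metrics at once. Those of $G_f$ are the primitives of the forms $\sum_i\psi_i(Q)H_idX^i$, where $Q$ runs through the zeros of $f$ on $C$.
\item For $m>1$ the spectral data include the lines spanned by the $w_1^j$, that is, $m-1$ functions of one variable for each $j$. The case $C=\PP^1$, $L=\mathcal O(1)$, $m=n$ gives bi--Hamiltonian systems, and the resulting count of $n(n-1)$ functions agrees with \cite{F2}.
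\end{itemize}

\section{Examples}
\label{sec_ex}

\subsection*{Example 1. A system with exactly $n$ structures}
Let $C$ be an elliptic curve with Weierstrass functions $\sigma$ and $\zeta=\sigma'/\sigma$. Let $n\geq4$, fix $s\in\C$, and let $L$ be the bundle whose sections are the multiples of
\be
\label{sections}
f(z)=\prod_{a=1}^n\sigma(z-q_a),\qquad\sum_aq_a=s .
\ee
Put $\varepsilon=\frac12(\sum_lX^l-s)$ and $\rho_i^2=\prod_{l\neq i}\sigma(X^i-X^l)$. The Baker sections of rank one and the rotation coefficients are
\[
\psi_i=\frac{\sigma(z-X^i+\varepsilon)}{\rho_i\,\sigma(\varepsilon)\sigma(z-X^i)}\prod_l\sigma(z-X^l)^{1/2},\qquad
\beta_{ij}=\frac{\rho_j\,\sigma(X^j-X^i+\varepsilon)}{2\rho_i\,\sigma(\varepsilon)\sigma(X^i-X^j)} .
\]
The choice of $\varepsilon$ makes the multipliers of $\psi_i$ along the period lattice independent of $X$, and makes $\psi_i\psi_j/f$ elliptic. The data used in the proof of Theorem \ref{theo_2}(iii) correspond to $\varepsilon$ near a half--period.

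For each $z$ the functions
\[
\chi_i(z)=\rho_i\,\frac{\sigma(X^i-z+\varepsilon)}{\sigma(\varepsilon)\sigma(X^i-z)}\prod_l\sigma(z-X^l)^{-1/2}
\]
solve (\ref{lame}). Indeed, the terms of order $-3/2$ cancel in $\p_i\chi_j-\beta_{ij}\chi_i$. Its product with $\prod_l\sigma(z-X^l)^{1/2}$ is then a holomorphic section of a non--trivial line bundle of degree zero, and so vanishes. Taking $H_i=\chi_i(0)$ and $\widetilde H_i=\chi_i'(0)$ gives
\[
\lambda^i=\zeta(X^i)-\zeta(X^i+\varepsilon)+\frac12\sum_l\zeta(X^l).
\]
This system has exactly $n$ independent Hamiltonian structures. Their flat metrics are
\[
\frac{1}{\sigma(\varepsilon)^2\prod_l\sigma(X^l)}\sum_i\frac{\sigma(X^i+\varepsilon)^2\prod_{l\neq i}\sigma(X^i-X^l)}{\sigma(X^i)^2f(X^i)}\,(dX^i)^2,
\]
with $f$ as in (\ref{sections}).

\subsection*{Example 2. Three structures are not enough}
Let $n=2$ and $\beta_{12}=\beta_{21}=\kappa/(X^1-X^2)$, where $\kappa\neq0$ is a constant. Rotation coefficients of this form arise from two--dimensional Frobenius manifolds, whose tri--Hamiltonian property is discussed in \cite{CD}. Equation (\ref{flat}) becomes
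\[
f_1-f_2=\tfrac12(X^1-X^2)(f_1'+f_2'),
\]
so $\V$ is the space of polynomials of degree at most two, and both arcs lie on one conic. The elements $f=z$ and $g=1$ have a common zero on this conic, at infinity, whereas
\[
\Delta(f,g)=\tfrac14+\kappa^2 .
\]
If $\kappa^2\neq-\frac14$, then $C_X$ is a different curve of degree two. It cannot contain the arcs, and so it depends on $X$. Thus Theorem \ref{theo_1}(iii) fails for $k=3$, and the uniqueness in Theorem \ref{theo_3} fails for $n=2$. The value $\kappa^2=-\frac14$ gives (\ref{rational}).

\subsection*{Example 3. Moving lines}
If all $\beta_{ij}=0$, then every $f$ solves (\ref{flat}), and the arcs of a subspace $V$ can be arbitrary. The matrix $M(f,g)$ is diagonal, and for non--constant arcs $C_X$ is the union of their tangent lines at $p_1,\dots,p_n$. So planar components can depend on $X$ for any value of $k$, and the coupling assumption cannot be dropped from Theorem \ref{theo_1}(iii).

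\end{document}
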